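# The Growth of Min-Plus Automata Is Approximable in Polynomial Space, and Can Be Transcendental

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact comparison of min-plus automata is undecidable, even for copyless cost register automata. We determine how well it can be approximated. Every word can be scaled down to a short one on which a given automaton behaves almost proportionally. Comparison up to an error $\varepsilon|w|$ is therefore PSPACE-complete, with $\varepsilon$ in binary, and so is approximating the joint spectral radius of tropical matrices. We also show that the growth rate of a copyless cost register automaton can spell the output of a counter machine. Every real algebraic number, as well as $\pi$ and $e$, is thus the joint spectral radius of integer matrices. Up to the choice of base, the 0–1 digit sequences of such radii are exactly those computable in nondeterministic linear space. These results answer questions of Daviaud, Guillon and Merlet. The same simulation shows that upper-boundedness of copyless cost register automata over $\mathbb Z$ is undecidable, which answers a question of Almagor, Cadilhac, Mazowiecki and Pérez.

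**Contents.** 1 Introduction · 2 Preliminaries · 3 Scaling words down · 4 Simulation of counter machines using $\mathbb Z$-CCRA · 5 Applications · 6 Conclusion

## 1 Introduction

A cost register automaton (CRA) [3] reads a word deterministically while updating a few integer registers. With updates built from $\min$ and the addition of constants, it computes the same functions as a min-plus weighted automaton (WA). Here is a small one, with both registers starting at $0$:
$$a:\ r_1\leftarrow r_1+1,\qquad b:\ r_2\leftarrow r_2+2,\qquad \text{output } \min\{r_1,r_2\}.$$
Its value on $w$ is at most $\frac23|w|$, with equality on the words $(aab)^m$. We say that it has *slope* $\frac23$.

Equivalence of WA is undecidable [1, 13]. Almagor, Cadilhac, Mazowiecki and Pérez [2] showed that it remains so for the much weaker *copyless* CRA (CCRA), which never duplicate a register. They asked whether one can at least decide if a CCRA over $\mathbb Z$ is bounded from above. This is decidable with two registers [7], and for WA over $\mathbb N$ [10]. Behind it lies a broader question: since exact comparison is out of reach, to what precision can these automata be compared, and at what cost?

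**Approximate comparison and the joint spectral radius.** Colcombet and Daviaud [5] gave an exponential-space algorithm that compares WA over $\mathbb N$ up to a factor $1+\varepsilon$. Its core approximates the ratio between the value of a word and its length. For matrices, the best such ratio is the tropical *joint spectral radius*, which measures the optimal throughput of a timed system [9].

Blondel, Gaubert and Tsitsiklis [4] proved that approximating this radius is NP-hard. Daviaud, Guillon and Merlet [6] proved that it cannot be compared with a given rational, and that approximating it is PSPACE-hard and feasible in exponential space. They asked whether polynomial space suffices. They also asked whether the radius of integer matrices is always rational, or whether its possible values have a computability-theoretic description.

**Contributions.** We first prove a *scaling theorem* (Theorem 1). For an automaton with $n$ states and weights in $[-1,1]$, words of length $2^{O(n^3)}\varepsilon^{-(2n+1)}$ exhibit every lower bound on the ratio of value to length, up to $\varepsilon$. A qualitative statement of this kind underlies [5], where it is obtained from Simon's factorization forests [16] and convexity. We keep the use of convexity, but replace the forests, whose height can be exponential, with an elementary decomposition of depth $n$. This puts approximate comparison and approximation of the joint spectral radius in PSPACE (Theorems 3 and 4).

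We then prove a *simulation theorem* (Theorem 2): the digits printed by a counter machine can be made the digits of the slope of a CCRA. As in [1, 2], a minimum collects the failed checks. The new difficulty is that an error must cost more than it can ever earn. Prescribing a growth rate through a machine that computes it is in the spirit of Hochman and Meyerovitch's work on entropy [11].

It follows that the joint spectral radius can be any algebraic number, or $\pi$ (Theorem 5). Together, the two theorems characterize the possible 0–1 digit sequences (Theorem 6). Finally, no sublinear tolerance makes comparison decidable, and upper-boundedness of CCRA is undecidable (Theorem 7).

## 2 Preliminaries

We write $[k]$ for $\{1,\dots,k\}$. The positions of a word $w$ are $0,\dots,|w|$, and $w[s,t)$ is the factor between positions $s$ and $t$.

**Tropical matrices.** Matrices are multiplied over $(\mathbb R\cup\{\infty\},\min,+)$. A *family* $M$ assigns an $n\times n$ matrix $M(a)$ to each letter $a$ of a finite alphabet, and extends to words by products. It is an *integer family* if its finite entries are integers. We view indices as states and finite entries as transitions. Thus $M(w)_{pq}$ is the least weight of a path from $p$ to $q$ labeled $w$.

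Let $\|M(w)\|$ be the least entry of $M(w)$. Since $\|M(uv)\|\ge\|M(u)\|+\|M(v)\|$, Fekete's lemma gives
$$\rho(M):=\sup_{|w|\ge1}\frac{\|M(w)\|}{|w|}=\lim_{m\to\infty}\ \max_{|w|=m}\frac{\|M(w)\|}{m}. \tag{1}$$
This is the *joint spectral radius*. The max-plus version in [6] is obtained by changing all signs.

**Weighted automata.** A WA $\mathcal W=(\lambda,M,\nu)$ consists of an integer family and two vectors over $\mathbb Z\cup\{\infty\}$. It computes $\mathcal W(w)=\min_{p,q}(\lambda_p+M(w)_{pq}+\nu_q)$.

**Cost register automata.** A $\mathbb Z$-CRA is a DFA with finitely many initialized registers. Each transition replaces every register by a minimum of terms $r+c$ and $c$, where $r$ is a register and $c\in\mathbb Z\cup\{\infty\}$. The output is such a minimum too, and depends on the last state. The automaton is *copyless*, or a $\mathbb Z$-CCRA, if on each transition every register occurs in at most one term. Every $\mathbb Z$-CRA can be converted into an equivalent WA [3].

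**Slopes.** A function $f$ on words *has slope* $\alpha$ if $f(w)\le\alpha|w|$ for all $w$, and $\limsup_{|w|\to\infty}f(w)/|w|=\alpha$.

**Proposition 1.** *If a WA has slope $\alpha\ge0$, then $\alpha$ is the joint spectral radius of an integer family.*

*Proof.* Let $\mathcal W=(\lambda,M,\nu)$, and add a letter $\#$ with $M(\#)_{pq}=\nu_p+\lambda_q$. On a word $v=u_0\#\cdots\#u_m$, concatenating optimal paths gives $\|M(v)\|\le\sum_i\mathcal W(u_i)+O(1)\le\alpha|v|+O(1)$. Conversely, $\|M(\#u\#)\|\ge\mathcal W(u)-O(1)$. Both constants depend only on $\lambda$ and $\nu$. The two expressions in (1) now give $\rho(M)\le\alpha$ and $\rho(M)\ge\alpha$. ∎

**Counter machines.** A machine with $k$ counters is a finite graph with an initial vertex. Its edges carry instructions $\mathsf{inc}_i$, $\mathsf{dec}_i$, $\mathsf{chk}_i$ for $i\in[k]$, and $\mathsf{out}_b$ for $b\in\{0,\dots,B\}$, where $B\ge1$. A *trace* is the label of a path from the initial vertex. The counters start at $0$. The instruction $\mathsf{dec}_i$ is *illegal* if counter $i$ is zero, and $\mathsf{chk}_i$ is illegal if it is nonzero. An *execution* is a trace without illegal instructions.

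Let $D\ge1$ and $g\ge2$ be integers. The machine *prints* $b_1b_2\cdots$ *in time* $Dg^j$ if:

- the outputs of every execution form a prefix of this sequence;
- every prefix is output by some execution;
- every execution with $j$ outputs has fewer than $Dg^j$ instructions.

## 3 Scaling words down

In this section, $M$ is a family of $n\times n$ matrices whose finite entries are reals in $[-1,1]$. A path labeled $u$ thus has weight in $[-|u|,|u|]$.

For a state $p$, let $p\cdot u=\{q\mid M(u)_{pq}<\infty\}$. Write $u\sim v$ if $p\cdot u=p\cdot v$ for all $p$. This congruence has at most $S=2^{n^2}$ classes, so each class contains a word shorter than $S$.

Let $\theta\in[0,1]$. A word $w'$ is a *$\theta$-copy of $w$ with error $E$* if $w'\sim w$ and
$$|w'|\le\theta|w|+E,\qquad M(w')_{pq}\ge\theta M(w)_{pq}-E\quad\text{whenever } M(w)_{pq}<\infty.$$

**Observation 1.** *A letter is a $\theta$-copy of itself with error $1$. Every word has a $0$-copy with error $S$. If $u'$ and $v'$ are $\theta$-copies of $u$ and $v$ with errors $E$ and $E'$, then $u'v'$ is a $\theta$-copy of $uv$ with error $E+E'$.*

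To copy a long word, we will keep a sample of its factors and replace the rest by short equivalent words. The sample has to be fair to all paths at once. This is possible because a path changes "level" fewer than $n$ times, and paths at the same level can be spliced cheaply.

### 3.1 Cutting a word at its junctions

Let $\mathrm{rows}(u)\in[n]$ be the number of distinct sets $p\cdot u$. If $p\cdot u=p'\cdot u$, then $p\cdot uv=p'\cdot uv$. Hence $\mathrm{rows}(uv)\le\mathrm{rows}(u)$.

The *depth* of a word is the maximum of $n+1-\mathrm{rows}(v)$ over its nonempty suffixes $v$. The empty word has depth $0$, and every other word has depth in $[n]$. A factor of $w$ is no deeper than $w$, since each of its suffixes extends to a suffix of $w$.

Fix a word $w$. The *level* of a state $p$ at position $s$ is the set $p\cdot w[s,|w|)$. Along any path labeled $w$, levels can only shrink. A nonempty factor $w[s,t)$ is a *junction* if
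$$\mathrm{rows}(w[s,t))=\mathrm{rows}(w[s,|w|)).$$
The two words then induce the same partition of the states. So *two states with the same level at position $s$ reach the same states at position $t$*.

**Lemma 1.** *Let $w$ be nonempty and of depth at most $d$, and let $K\ge1$ be an integer. Then $w$ can be cut into chunks $x_0x_1\cdots x_\ell$ such that:*

1. *each chunk is a product of at most $K+1$ words of depth at most $d-1$ and at most $K+1$ letters;*
2. *$|x_j|\ge K$ for $0<j<\ell$;*
3. *each $x_j$ with $j\ge1$ begins with a junction $y_j$, and $\sum_j|y_j|\le|w|/K$.*

*Proof.* Put $t_0=0$. While $t_{i-1}<|w|$, let $t_i$ be the least $t$ such that $w[s,t)$ is a junction for some $s\ge t_{i-1}$, and let $s_i$ be such an $s$. These exist because every nonempty suffix of $w$ is a junction. The words $u_i=w[t_{i-1},t_i)$ partition $w$.

Let $v_i$ be $u_i$ without its last letter. By the choice of $t_i$, no nonempty suffix $w[s,t_i-1)$ of $v_i$ is a junction. Therefore
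$$\mathrm{rows}(w[s,t_i-1))>\mathrm{rows}(w[s,|w|))\ge n+1-d.$$
So $v_i$ and all its factors have depth at most $d-1$.

The junctions $w[s_i,t_i)$ are disjoint. For some $a\in[K]$, those with $i\equiv a\pmod K$ thus have total length at most $|w|/K$. Cut $w$ at the corresponding positions $s_i$. A chunk meets at most $K+1$ of the $u_i$, and it meets each in a factor of $v_i$, possibly followed by one letter. This gives item 1. Items 2 and 3 follow from $s_i<t_i\le s_{i+1}$. ∎

**Lemma 2.** *Let $\pi_0,\dots,\pi_\ell$ be paths labeled by these chunks. Suppose that, for each $j\ge1$, the last state of $\pi_{j-1}$ and the first state of $\pi_j$ have the same level. Then some path labeled $w$ leads from the first state of $\pi_0$ to the last state of $\pi_\ell$, and its weight exceeds the total weight of the $\pi_j$ by at most $2|w|/K$.*

*Proof.* The two states reach the same states over the junction $y_j$. We can therefore reroute the part of $\pi_j$ over $y_j$ so that it starts where $\pi_{j-1}$ ends, and ends where it did before. This costs at most $2|y_j|$. ∎

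### 3.2 Sampling the chunks

**Theorem 1 (Scaling).** *For $0<\varepsilon\le1$, let*
$$N(n,\varepsilon)=\bigl(324\,n^3\,2^{n^2+n}/\varepsilon^2\bigr)^n.$$
*For every $\theta\in[0,1]$, every word $w$ has a $\theta$-copy with error $\varepsilon\theta|w|+N(n,\varepsilon)$.*

*Proof.* Set
$$\delta=\frac1{\lceil5n/\varepsilon\rceil},\qquad K=\frac S\delta,\qquad F=\frac{3n2^n}{\delta},\qquad H=3KF.$$
We prove by induction on $d$ that a word $w$ of depth at most $d$ has, for every $\theta$, a $\theta$-copy with error
$$5d\delta\,\theta|w|+H^d-1.$$
The case $d=n$ gives the theorem, because $5n\delta\le\varepsilon$ and $1/\delta\le6n/\varepsilon$.

The empty word is a copy of itself with error $0$, which settles $d=0$. Let $w$ be nonempty, and cut it by Lemma 1. Call the chunks with $0<j<\ell$ *inner*. By induction and Observation 1, each $x_j$ has, for every $\theta'\in[0,1]$, a $\theta'$-copy with error
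$$5(d-1)\delta\,\theta'|x_j|+(K+1)H^{d-1}. \tag{2}$$

*Choosing the scales.* Gather consecutive chunks into as few *groups* as possible, under two rules. The chunks $x_0$ and $x_\ell$ are alone in their groups, and any group of several chunks has total length at most $\delta|w|/n$. Two adjacent groups of inner chunks cannot be merged, so together they are longer than $\delta|w|/n$. Hence there are at most $3n/\delta$ groups.

For an inner chunk $x_j$ and sets of states $X,Y$, let $\varphi_j(X,Y)$ be the least weight of a path over $x_j$ from a state of level $X$ to a state of level $Y$. Set it to $0$ if there is no such path.

We give each chunk a scale $\theta_j\in[0,1]$. A chunk alone in its group gets $\theta_j=\theta$. For any other group $G$, consider the $2^n$ linear equations
$$\sum_{j\in G}(\theta_j-\theta)\,|x_j|=0,\qquad \sum_{j\in G}(\theta_j-\theta)\,\varphi_j(X,X)=0\quad(X\ne\emptyset). \tag{3}$$
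Their solutions in $[0,1]^G$ form a polytope. It is nonempty, as $\theta_j=\theta$ is a solution. Choose one of its vertices, which has at most $2^n$ coordinates outside $\{0,1\}$. Overall, at most $F$ scales are fractional, and $\sum_j\theta_j|x_j|=\theta|w|$.

*Building the copy.* Obtain $w'$ from $w$ as follows:

- keep each chunk of scale $1$;
- replace each chunk of fractional scale by the $\theta_j$-copy from (2);
- replace each maximal stretch of chunks of scale $0$ by one $0$-copy with error $S$.

Inner chunks have length at least $K$, so at most $2+\theta|w|/K$ chunks have scale $1$. There are thus at most $3+F+\theta|w|/K$ stretches of scale $0$. The errors of all the pieces add up to at most
$$E_0=\bigl(5(d-1)+1\bigr)\delta\,\theta|w|+F(K+1)H^{d-1}+S(F+3).$$
We have $w'\sim w$ and $|w'|\le\theta|w|+E_0$.

*Bounding its weights.* Take an optimal path from $p$ to $q$ labeled $w'$. Each piece of $w'$ is equivalent to the factor it replaces. So the states of this path between pieces extend to a sequence $p=p_0,\dots,p_{\ell+1}=q$ with $p_{j+1}\in p_j\cdot x_j$, and
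$$M(w')_{pq}\ge\sum_j\theta_j\,M(x_j)_{p_jp_{j+1}}-E_0.$$
Let $X_j$ be the level of $p_j$, so that $X_0\supseteq\dots\supseteq X_{\ell+1}=\{q\}$. Put $\psi_j=\varphi_j(X_j,X_{j+1})$ for inner chunks, and $\psi_j=M(x_j)_{p_jp_{j+1}}$ for $j\in\{0,\ell\}$. Then $|\psi_j|\le|x_j|$, and
$$M(w')_{pq}\ge\sum_j\theta_j\psi_j-E_0. \tag{4}$$

Consider the sum $\sum_{j\in G}(\theta_j-\theta)\psi_j$ for a group $G$. It vanishes if $G$ is a single chunk. By (3), it also vanishes if the level is constant across $G$. Fewer than $n$ groups remain, since the level drops fewer than $n$ times. For each of them, the sum is at most
$$\sum_{j\in G}(\theta_j+\theta)|x_j|=2\theta\sum_{j\in G}|x_j|\le2\theta\delta|w|/n$$
in absolute value. Hence
$$\sum_j\theta_j\psi_j\ge\theta\sum_j\psi_j-2\delta\theta|w|. \tag{5}$$
Lemma 2 applies to paths realizing the $\psi_j$. As $1/K\le\delta$, it gives
$$\sum_j\psi_j\ge M(w)_{pq}-2\delta|w|. \tag{6}$$

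By (4), (5) and (6), $w'$ is a $\theta$-copy of $w$ with error $E_0+4\delta\theta|w|$. Finally, $K\ge2S$ and $F\ge12$ give $F(K+1)+S(F+3)+1\le H$. The error is therefore at most $5d\delta\theta|w|+H^d-1$. ∎

**Corollary 1 (Short witnesses).** *Let $0<\varepsilon\le1$ and*
$$L(n,\varepsilon)=7N(n,\varepsilon/2)/\varepsilon=2^{O(n^3)}\varepsilon^{-(2n+1)}.$$
*For every nonempty $w$ there is $w'\sim w$ of length at most $L(n,\varepsilon)$ such that, for all $p$ and $q$,*
$$M(w)_{pq}\ge\varepsilon|w|\ \Longrightarrow\ M(w')_{pq}>0.$$

*Proof.* Let $N=N(n,\varepsilon/2)$ and $m=4N/\varepsilon$. If $|w|\le m$, take $w'=w$. Otherwise, Theorem 1 with $\varepsilon/2$ and $\theta=m/|w|$ gives a copy with error $3N$. Its length is at most $m+3N\le 7N/\varepsilon$, and the entries in question are at least $4N-3N>0$. ∎

## 4 Simulation of counter machines using $\mathbb Z$-CCRA

Let $\mathcal V$ be a machine with $k$ counters that prints $b_1b_2\cdots$ in time $Dg^j$. Fix an integer $R\ge4g^4$. Our goal is a $\mathbb Z$-CCRA with slope
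$$\alpha=\sum_{j\ge1}b_jR^{-j}.$$
We use the constants
$$r=2g^2,\qquad K=7BD^2,\qquad C=10BD^2K.$$

The input will describe an execution in which a counter value $\gamma$ is written as $\gamma$ times a large *unit*. Faking a test then takes an error comparable to the unit, up to a factor polynomial in the running time. The input also carries a *promise*, which is the value of the digits still to be printed, and it is rewarded for its initial promise. At each output the unit shrinks by a factor $r$, but the importance of the remaining digits shrinks by the much larger factor $R$. This gap is what makes cheating unprofitable.

### 4.1 Encoding an execution

A word is *well formed* if it has the shape
$$w=x_0\,\sigma_1\,x_1\cdots\sigma_T\,x_T\ \square^m\ \mathtt z^P,$$
where $\sigma_1\cdots\sigma_T$ is a trace and each block $x_t$ is a word over $\{\mathtt u,\mathtt p,\mathtt c_1,\dots,\mathtt c_k\}$. This is a regular condition. Let $u_t$, $p_t$ and $c_{i,t}$ count the corresponding letters in $x_t$. We impose the following *constraints*:

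- **Start:** $Ku_0=|w|$, $P=p_0$, and $c_{i,0}=0$ for all $i$.
- **Range:** $p_t\le Bu_t$ for all $t$.
- **End:** $p_T=0$.
- **If $\sigma_t$ is $\mathsf{inc}_i$ or $\mathsf{dec}_i$:** $c_{i,t}=c_{i,t-1}\pm u_{t-1}$ accordingly, and the other counts are unchanged.
- **If $\sigma_t=\mathsf{chk}_i$:** all counts are unchanged, and $c_{i,t}=0$.
- **If $\sigma_t=\mathsf{out}_b$:** $ru_t=u_{t-1}$, $rc_{i,t}=c_{i,t-1}$ for all $i$, and $rp_t=Rp_{t-1}-bu_{t-1}$.

The *defect* $E\ge0$ of $w$ is the largest amount by which a constraint fails. Define
$$\mathcal C(w)=KP-CE$$
for well-formed words, and $\mathcal C(w)=0$ for the others.

**Lemma 3.** *The function $\mathcal C$ is computed by a $\mathbb Z$-CCRA whose number of registers depends only on $k$ and $B$.*

*Proof.* Write each constraint as one or two inequalities $\ell\ge0$, where $\ell$ is an integer combination of letter counts. Then $-E$ is the minimum of $0$ and all the $\ell$.

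The constraints $Ku_0=|w|$ and $P=p_0$ give four forms $\ell$. Each gets its own register, which accumulates $C\ell$. Every other form concerns one block or two consecutive blocks, and the number of different such forms depends only on $k$ and $B$. Each gets two registers. The first accumulates $C\ell$ as though the current block were the earlier of the two. The second completes the sum begun on the previous block.

One more register $z$ starts at $0$. At the end of a block, $z$ becomes the minimum of itself and the completed sums whose constraints apply, which the state can tell. Each first register is then moved into the second, and reset to $0$. Every letter $\mathtt z$ also adds $K$ to $z$ and to the four special registers. The output is the minimum of these five registers, together with the applicable sums of the last block if they have not yet been merged. No register is ever copied. ∎

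For a given trace, let $j(t)$ be the number of outputs in $\sigma_1\cdots\sigma_t$. Let $\gamma_{i,t}$ be the number of $\mathsf{inc}_i$ minus the number of $\mathsf{dec}_i$ in that prefix. With $U=u_0$, the intended unit at step $t$ is $s_t=Ur^{-j(t)}$.

**Observation 2.** *If $\sigma_1\cdots\sigma_\tau$ is an execution, then*
$$\sum_{t=0}^{\tau}(t+1)\,r^{-j(t)}\le2D^2\qquad\text{and}\qquad(\tau+1)^2\,r^{-j(\tau)}\le D^2.$$

Indeed, $t+1\le Dg^{j(t)}$, so the indices with $j(t)=j$ contribute at most $D^2g^{2j}r^{-j}=D^22^{-j}$.

**Lemma 4.** *For every $J\ge1$ there is a word $w$ of length $K(rR)^J$ with $\mathcal C(w)=|w|\sum_{j\le J}b_jR^{-j}$.*

*Proof.* Take an execution that ends with its $J$-th output. Let $U=(rR)^J$, and set
$$u_t=s_t,\qquad c_{i,t}=\gamma_{i,t}s_t,\qquad p_t=s_t\sum_{j=j(t)+1}^{J}b_jR^{\,j(t)-j},\qquad P=p_0.$$
These are natural numbers, and they satisfy every constraint that does not mention $|w|$.

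Since $\sum_i\gamma_{i,t}\le t$, we have $|x_t|+1\le(B+t+2)s_t\le3B(t+1)s_t$. By Observation 2, the blocks and instructions have total length at most $6BD^2U$. Also $P\le BU$. We can thus choose the number of letters $\square$ so that $|w|=KU$. Then $E=0$ and $\mathcal C(w)=Kp_0$, as required. ∎

### 4.2 Bounding the profit from errors

**Lemma 5.** *Every well-formed word satisfies $p_0\le\alpha U+8BD^2E$.*

*Proof.* Induction on $t$, using the constraints, gives
$$|u_t-s_t|\le tE,\qquad|c_{i,t}-\gamma_{i,t}s_t|\le(t+1)^2E. \tag{7}$$
Indeed, step $t$ increases the first difference by at most $E$, and the second by at most $E+|u_{t-1}-s_{t-1}|\le tE$.

Let $\sigma_1\cdots\sigma_\tau$ be the longest prefix of the trace that is an execution. We claim that little is still promised at that point:
$$p_\tau\le6B(\tau+1)^2E. \tag{8}$$
If $\tau=T$, this follows from the end constraint. Otherwise $\sigma_{\tau+1}$ is illegal, and $s_{\tau+1}=s_\tau$.

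- If it is $\mathsf{dec}_i$, then $\gamma_{i,\tau+1}=-1$ while $c_{i,\tau+1}\ge0$.
- If it is $\mathsf{chk}_i$, then $\gamma_{i,\tau+1}\ge1$ while $c_{i,\tau+1}\le E$.

In both cases (7) gives $s_\tau\le((\tau+2)^2+1)E\le5(\tau+1)^2E$. The range constraint gives $p_\tau\le B(s_\tau+\tau E)+E$, and (8) follows.

We now trace the promise back to the start. Let $\omega_t=(r/R)^{j(t)}$. Since $R\ge r^2$, we have $\omega_t\le r^{-j(t)}$. Let $1\le t\le\tau$. If $\sigma_t$ is not an output, then
$$\omega_{t-1}p_{t-1}\le\omega_tp_t+\omega_{t-1}E.$$
If it is the $j$-th output, then it prints $b_j$, because it belongs to an execution. Its constraint and (7) give $Rp_{t-1}\le rp_t+b_js_{t-1}+BtE$. Multiplying by $\omega_{t-1}/R$, we obtain
$$\omega_{t-1}p_{t-1}\le\omega_tp_t+b_jR^{-j}U+\omega_{t-1}BtE.$$
Sum these inequalities over $t$. The digits are nonnegative, so (8) and Observation 2 yield
$$p_0\le\alpha U+BE\sum_{t<\tau}(t+1)\omega_t+\omega_\tau p_\tau\le\alpha U+2BD^2E+6BD^2E.\qquad∎$$

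**Theorem 2 (Simulation).** *Let $\mathcal V$ print $b_1b_2\cdots$ in time $Dg^j$, and let $R\ge4g^4$ be an integer. From $\mathcal V$, $D$, $g$ and $R$ one can construct a $\mathbb Z$-CCRA with slope $\sum_{j\ge1}b_jR^{-j}$.*

*Proof.* Take the automaton of Lemma 3. On a well-formed word, $P\le p_0+E$ and $KU\le|w|+E$. Since $\alpha\le B$, Lemma 5 gives
$$KP\le\alpha|w|+\bigl(B+K+8BD^2K\bigr)E\le\alpha|w|+CE.$$
So $\mathcal C(w)\le\alpha|w|$, and this also holds for the other words. Lemma 4 provides arbitrarily long words whose ratio tends to $\alpha$. ∎

## 5 Applications

We begin with the algorithmic consequences of scaling. All numbers in the inputs are written in binary.

**Theorem 3 (Approximate comparison).** *The following promise problem is PSPACE-complete:*

> **Given:** Two WA $\mathcal A$ and $\mathcal B$, and a rational $\varepsilon>0$.
>
> **Question:** Answer *yes* if $\mathcal A(w)\le\mathcal B(w)$ for all $w$. Answer *no* if $\mathcal A(w)>\mathcal B(w)+\varepsilon|w|$ for some $w$.

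*Proof.* With all finite weights equal to $0$, this is inclusion of nondeterministic automata, which is PSPACE-hard.

For the upper bound, assume $\varepsilon\le1$, and let $W\ge1$ bound the absolute values of the finite weights. Give each automaton a fresh source and a fresh target state, and let two new letters $\vdash$ and $\dashv$ carry its initial and final weights. The value of $w$ is then the least weight of a source-to-target path labeled ${\vdash}w{\dashv}$. Let $n$ be the total number of states.

Define a family whose letters are the transitions of $\mathcal B$. A transition from $q$ to $q'$ with label $a$ and weight $\mu$ receives a block-diagonal matrix. The first block is the matrix of $a$ in $\mathcal A$, with $\mu$ subtracted from every entry. The second has a single finite entry, namely $0$ at $(q,q')$. Divide all entries by $2W$.

Suppose $\mathcal A(w)>\mathcal B(w)+\varepsilon|w|$ with $w$ nonempty, and let $\pi$ be an optimal source-to-target path of $\mathcal B$ on ${\vdash}w{\dashv}$. Since $|\pi|\le3|w|$, the source-to-target entry of the first block is at least $\frac{\varepsilon}{6W}|\pi|$. Corollary 1 gives $\pi'\sim\pi$, of length at most $L=L(n,\varepsilon/6W)$, on which that entry is positive. The second block shows that $\pi'$ is again a source-to-target path of $\mathcal B$, on some ${\vdash}w'{\dashv}$. Hence $\mathcal A(w')>\mathcal B(w')$.

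It therefore suffices to look for a word $w'$ of length at most $L$, possibly empty, with $\mathcal A(w')>\mathcal B(w')$. We guess it letter by letter and store its length and its two matrices. This takes polynomial space, and Savitch's theorem [15] removes the nondeterminism. ∎

Running the algorithm in both directions tests equivalence up to $\varepsilon|w|$.

**Theorem 4 (Joint spectral radius).** *The following can be done in polynomial space:*

> **Given:** An integer family $M$ and a rational $0<\varepsilon\le1$.
>
> **Output:** $\infty$ if $\rho(M)=\infty$, and otherwise a rational within $\varepsilon$ of $\rho(M)$.

*Moreover, suppose that $\rho(M)$ is finite, the matrices have size $n$, and their finite entries lie in $[-W,W]$ with $W\ge1$. Then, for $L=L(n,\varepsilon/6W)$,*
$$\rho(M)-\varepsilon\ \le\ \rho_L:=\max_{1\le|w|\le L}\frac{\|M(w)\|}{|w|}\ \le\ \rho(M). \tag{9}$$

*Proof.* The radius is infinite exactly when some product has no finite entry. If there is such a product, there is one of length less than $2^{n^2}$, so this can be tested in polynomial space. Otherwise $|\rho(M)|\le W$.

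Subtract $\rho(M)-\varepsilon$ from all entries and divide them by $3W$. The new finite entries lie in $[-1,1]$, and the new radius is $\varepsilon/3W$. By (1), some nonempty $w$ has all entries at least $\frac{\varepsilon}{6W}|w|$. Corollary 1 gives a word of length at most $L$ with all entries positive. It is nonempty, because the empty word has zeros on its diagonal. This proves (9).

As before, we can test whether $\rho_L\ge x$ by guessing a word and storing its matrix. A binary search on $x$ finishes the algorithm, after replacing $\varepsilon$ by $\varepsilon/2$. ∎

This matches the PSPACE lower bound of [6]. We turn to the values that the radius can take.

**Theorem 5 (Constants).** *Let $\alpha$ be a real number. Suppose that a deterministic Turing machine, given $1^k$, computes an integer $y_k$ with $|y_k-2^k\alpha|\le1$, in space $O(k)$ and time $2^{o(k)}$. Then $\alpha$ is the joint spectral radius of an integer family. If $\alpha>0$, it is also the slope of a $\mathbb Z$-CCRA.*

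*Proof.* Adding an integer to all entries adds it to the radius, so we may assume $\alpha>0$.

Let $z_j=y_{6j}-2$, so that $1\le64^j\alpha-z_j\le3$. Choose $j_0\ge1$ with $z_{j_0}\ge0$, and redefine $z_j=0$ for $j<j_0$. The digits $b_j=z_j-64z_{j-1}$ are nonnegative and bounded, since $61\le b_j\le191$ for $j>j_0$. By telescoping, $\sum_{j\ge1}b_j64^{-j}=\alpha$.

A one-tape machine computes $b_j$ on $Aj$ cells, for some constant $A$, in time $2^{o(j)}$. We simulate it with counters in the manner of [8]. Cut the tape into $m$ segments of $\lceil Aj/m\rceil$ cells. Store each segment as two stacks, holding its cells to the left of the head and its other cells. Code each stack by a counter, in a fixed base with nonzero digits. The control remembers which segment holds the head, and one further counter holds $j$.

For a large enough constant $m$, all counters are $O(2^{j/2})$. Each push or pop then takes $O(2^{j/2})$ instructions with a scratch counter. So $b_j$ is obtained in $2^{j/2+o(j)}$ instructions, and the sequence is printed in time $D2^j$ for some $D$. Apply Theorem 2 with $g=2$ and $R=64$, and then Proposition 1. ∎

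The hypothesis holds for every real algebraic number, by bisection. It holds for $\pi$, $e$ and $\log2$, by summing the usual series with $O(k)$-bit arithmetic.

**Theorem 6 (Digits).** *For a set $Y$ of positive integers, the following are equivalent:*

1. *The language $\{1^j\mid j\in Y\}$ is accepted in nondeterministic linear space.*
2. *For all large enough integers $R$, the number $\sum_{j\in Y}R^{-j}$ is the slope of a $\mathbb Z$-CCRA.*
3. *For some integer $R\ge3$, the number $\sum_{j\in Y}R^{-j}$ is the joint spectral radius of an integer family.*

*Proof.* We use that nondeterministic linear space is closed under complement [12, 17].

(1 ⇒ 2). Take linear-space machines for the language and for its complement. Add clocks, so that every branch on $1^j$ stops within $2^{O(j)}$ steps. For $j=1,2,\dots$, a counter machine guesses whether $j\in Y$ and simulates the corresponding Turing machine, with the tape stored in two counters. It prints its guess on acceptance and blocks otherwise. Each simulated step takes $2^{O(j)}$ instructions. The characteristic sequence of $Y$ is thus printed in time $Dg^j$ for some $D$ and $g$, and Theorem 2 applies.

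(2 ⇒ 3). This is Proposition 1.

(3 ⇒ 1). Given $j$, use (9) with $\varepsilon=R^{-j}/4$. The family is fixed, so $\log L=O(j)$. For a rational $x$ of $O(j)$ bits, the test $\rho_L\ge x$ takes nondeterministic space $O(j)$. By complementation, so does the test $\rho_L\le x$.

Consider the numbers $y=\sum_{i\le j}e_iR^{-i}$ with $e_i\in\{0,1\}$. The intervals $[\,y-R^{-j}/4,\ y+R^{-j}/2\,]$ are pairwise disjoint. The one given by the characteristic sequence of $Y$ contains $\rho_L$, because $\sum_{i>j}R^{-i}\le R^{-j}/2$. To accept $1^j$, guess digits with $e_j=1$ and verify that $\rho_L$ lies in their interval. ∎

Finally, the linear tolerance in Theorem 3 cannot be reduced, even in the copyless case.

**Theorem 7 (Upper-boundedness).** *The following problem is undecidable:*

> **Given:** A $\mathbb Z$-CCRA $\mathcal C$.
>
> **Question:** Is there $c\in\mathbb Z$ such that $\mathcal C(w)\le c$ for all $w$?

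*It stays undecidable for a fixed number of registers, under the promise that $\mathcal C$ is either nowhere positive or has a positive slope.*

*Proof.* Take a deterministic two-counter machine, whose halting is undecidable [14]. Let $\mathcal V$ run it and print $0$ after each instruction. If the machine halts, $\mathcal V$ goes on to print $1$ forever. An execution with $j$ outputs has at most $2j+1<2\cdot2^j$ instructions. Theorem 2 with $D=g=2$ and $R=64$ gives a $\mathbb Z$-CCRA whose slope is positive if the machine halts, and $0$ otherwise. Slope $0$ means that $\mathcal C(w)\le0$ for all $w$. By Lemma 3, the number of registers is fixed. ∎

In particular, for any function $e(m)=o(m)$, no algorithm separates the case $\mathcal C\le0$ from the case that $\mathcal C(w)>e(|w|)$ for some $w$.

## 6 Conclusion

Min-plus automata can be compared up to any linear error in polynomial space, and up to no sublinear error at all. The two facts are closely linked. Scaling shows that $k$ digits of a joint spectral radius depend only on a search in space $O(k)$. The simulation shows that copyless automata can already hide any such search in their digits, given a large enough base.

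Two questions remain. First, Theorem 6 lets the base depend on the set $Y$, and Theorem 5 fixes the number at the price of a time bound. Is every real that can be approximated to $k$ bits in nondeterministic space $O(k)$ itself a joint spectral radius?

Second, our error is additive in the length of the word. This also gives a multiplicative error when all transitions of the right-hand automaton have positive weight. It does not cover the general setting of [5], where transitions may be free. Is that problem in PSPACE as well?
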